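\documentclass[12pt, a4paper]{amsart}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Small fundamental gaps in $\mathbb H^2$]{A short proof that convex domains in $\mathbb H^2$ can have small fundamental gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourni, Clutterbuck, Nguyen, Stancu, Wei, and Wheeler proved that the inequality
$\lambda_2-\lambda_1\ge 3\pi^2/D^2$, valid for convex domains of diameter $D$ in
$\mathbb R^n$ and $\mathbb S^n$, fails in the hyperbolic plane. We give a short proof,
with explicit examples, which needs only Wirtinger's inequality and two test functions.
One more paragraph recovers the later result that the gap of a convex domain in
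$\mathbb H^2$ of any given diameter can be arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\mathbb H^2$, and let
$\lambda_1<\lambda_2\le\lambda_3\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on
$\Omega$. We are interested in the size of the \emph{fundamental gap}
$\lambda_2-\lambda_1$ relative to the diameter $D$ of $\Omega$.

For convex domains in $\mathbb R^n$, Andrews and Clutterbuck \cite{AC} established the
sharp bound $\lambda_2-\lambda_1\ge 3\pi^2/D^2$, and the same bound holds in
$\mathbb S^n$ \cite{SWW,HWZ,DSW}. Starting from an example of Shih \cite{Shih}, Bourni,
Clutterbuck, Nguyen, Stancu, Wei, and Wheeler \cite[Theorem 1.1]{B1} showed that it is
false in $\mathbb H^2$. The purpose of this note is to give a simpler proof of their
theorem, which we state with explicit examples.

\begin{theorem}\label{thm:main}
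The hyperbolic plane contains convex domains with $\lambda_2-\lambda_1<3\pi^2/D^2$.
In fact, for every $0<\ve\le\frac1{10}$, the domain given in polar coordinates on the
upper half-plane by
\[
 1<r<e^{\ve},\qquad \ve<\theta<\pi-\ve
\]
is convex and satisfies $\lambda_2-\lambda_1<4/D^2$.
\end{theorem}

These domains are convex dumbbells. Their ends have unit size, so $\lambda_1$ is bounded
independently of $\ve$. Their neck has width $\ve$, so the first eigenfunction has mass
$O(\ve^2)$ there, and changing its sign across the neck costs only $O(\ve^2)$. The
diameter, on the other hand, is only of order $\log(1/\ve)$.

Theorem \ref{thm:main} has been proved in several ways. The argument of \cite{B1}
separates variables, identifies the second eigenvalue, and combines a deformation of the
resulting ordinary differential equation with Sturm comparison and a fine estimate of the
diameter. The same authors \cite{B2} later made the gap arbitrarily small for every
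diameter, in every $\mathbb H^n$, by proving that the first eigenfunction of a thin
domain is exponentially small in the neck. Khan and Nguyen \cite{KN} extended this to
variable curvature, using a differential inequality for cross-sectional integrals and a
gradient estimate. The shortest earlier proof that we know is due to Nguyen, Stancu, and
Wei \cite{NSW}, who showed that a ball of radius $R$ has gap $O(R^{-3})$; see also
\cite{DENW,Park}. It reduces the problem to radial Schr\"odinger operators and, in
dimension two, rests on Savo's lower bound
$\lambda_1\ge\frac14+\pi^2R^{-2}-4\pi^2R^{-3}$ \cite{Savo}.

The proof below uses no separation of variables, no comparison theorem, no pointwise
estimate of an eigenfunction, and no lower bound for $\lambda_1$ from the literature.
Its ingredients are known. The domains belong to the family of \cite{Shih,B1}. The
dumbbell picture, the diameter bound, and the idea of multiplying the first
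eigenfunction by an odd function are from \cite{B2}. Comparing the width of the neck
with an upper bound for $\lambda_1$ coming from the ends is the starting point of both
\cite{B2} and \cite{KN}. The simplification has two sources. We let the domain lengthen
as it narrows, which keeps $\lambda_1$ bounded. We also estimate the gap by the classical
inequality in Lemma \ref{lem:gap}, which involves neither $\lambda_1$ nor the gradient
of the eigenfunction, so that a crude $L^2$ bound is enough. The second point also gives
a short proof of the planar case of \cite[Theorem 1.1]{B2}.

\begin{theorem}\label{thm:any}
For all $D>0$ and $\eta>0$, some convex domain in $\mathbb H^2$ of diameter $D$ has
$\lambda_2-\lambda_1<\eta$.
\end{theorem}

Section \ref{sec:domain} describes the domains and bounds their diameter. Section
\ref{sec:first} contains the one estimate that we need on the first eigenfunction.
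In Section \ref{sec:gap}, we bound the gap and deduce both theorems.

\section{The domains and their diameter}\label{sec:domain}

We write points of the upper half-plane as $(x,y)=e^s(\cos\theta,\sin\theta)$, with
$s=\log r\in\mathbb R$ and $0<\theta<\pi$. The hyperbolic metric, area element, and
gradient are then given by
\[
 g=\frac{ds^2+d\theta^2}{\sin^2\theta},\qquad
 dA=\frac{ds\,d\theta}{\sin^2\theta},\qquad
 |\nabla v|^2=\sin^2\theta\,(v_s^2+v_\theta^2).
\]
For $\ve>0$ and $0<\alpha<\frac\pi2$, consider the coordinate rectangle
(Figure \ref{fig:domain})
\[
 \Omega_{\ve,\alpha}=\{0<s<\ve,\ \alpha<\theta<\pi-\alpha\}.
\]
The domain in Theorem \ref{thm:main} is $\Omega_{\ve,\ve}$.

\begin{figure}[htbp]
\begin{tikzpicture}
 \draw[thick,->] (-4.2,0)--(4.2,0);
 \filldraw[draw=blue,thick,fill=blue!15]
   (18:3)--(18:3.5) arc (18:162:3.5)--(162:3) arc (162:18:3)--cycle;
 \draw[thick,->] (0,0)--(0,4);
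 \draw[densely dashed] (0,0)--(18:3);
 \draw[->] (1.6,0) arc (0:18:1.6);
 \node at (9:1.9) {$\alpha$};
 \node at (60:2.45) {$s=0$};
 \node at (60:4.05) {$s=\ve$};
 \node[blue] at (130:4.1) {$\Omega_{\ve,\alpha}$};
\end{tikzpicture}
\caption{The domain $\Omega_{\ve,\alpha}$. Its cross-section at angle $\theta$ has
hyperbolic length $\ve/\sin\theta$.}
\label{fig:domain}
\end{figure}

\begin{lemma}\label{lem:domain}
The domain $\Omega_{\ve,\alpha}$ is convex, and its diameter satisfies
\[
 2L\le D\le 2L+\ve,\qquad\text{where }\
 L=\int_\alpha^{\pi/2}\frac{d\theta}{\sin\theta}=\log\cot\frac\alpha2 .
\]
\end{lemma}

\begin{proof}
The curves $s=\text{const}$ are geodesics, so $\{0<s<\ve\}$ is an intersection of two
hyperbolic half-planes. Since $g\ge d\theta^2/\sin^2\theta$, with equality along these
curves, $\{\alpha<\theta<\pi-\alpha\}$ is the $L$-neighborhood of the geodesic
$\theta=\frac\pi2$. Both sets are convex,\footnote{To check this directly for the second
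set, write it as $\{w^2<\cot^2\alpha\}$ with $w=x/y$. Along a geodesic $(x_0,e^t)$ or
$(x_0+R\tanh t,R/\cosh t)$ we have $w''=w$, so $w^2$ is convex.} and hence so is their
intersection. Every point of $\Omega_{\ve,\alpha}$ is within distance $L$ of the segment
$\{0<s<\ve,\ \theta=\frac\pi2\}$, which has length $\ve$, so $D\le2L+\ve$. Every curve
from $\theta=\alpha$ to $\theta=\pi-\alpha$ has length at least $2L$, so $D\ge 2L$.
\end{proof}

\section{An estimate on the first eigenfunction}\label{sec:first}

From now on, integrals are over $\Omega=\Omega_{\ve,\alpha}$, and $u>0$ is the first
Dirichlet eigenfunction, normalized by $\int u^2\,dA=1$. We measure how much of $u$
lies in the narrow part of $\Omega$ by
\[
 m=\int u^2\sin^2\theta\,dA=\int u^2\,ds\,d\theta .
\]

\begin{lemma}\label{lem:mass}
If $0<\delta\le\frac\pi2-\alpha$, then
$m\le\left(1+\ve^2/\delta^2\right)\sin^2(\alpha+\delta)$.
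\end{lemma}

\begin{proof}
Since $u$ vanishes at $s=0$ and $s=\ve$, Wirtinger's inequality in $s$ gives
\[
 m\le\frac{\ve^2}{\pi^2}\int u_s^2\,ds\,d\theta
  \le\frac{\ve^2}{\pi^2}\int|\nabla u|^2\,dA=\frac{\ve^2}{\pi^2}\,\lambda_1 .
\]
To bound $\lambda_1$, let $\varphi=\sin\frac{\pi s}{\ve}\,\sin\frac{\pi(\theta-\alpha)}{\delta}$
for $\alpha<\theta<\alpha+\delta$, and $\varphi=0$ in the rest of $\Omega$. We have
$\sin\theta\le\sin(\alpha+\delta)$ on the support of $\varphi$, so
\[
 \lambda_1\le
 \frac{\int(\varphi_s^2+\varphi_\theta^2)\,ds\,d\theta}{\int\varphi^2\csc^2\theta\,ds\,d\theta}
 \le\left(\frac{\pi^2}{\ve^2}+\frac{\pi^2}{\delta^2}\right)\sin^2(\alpha+\delta).\qedhere
\]
\end{proof}

\section{Estimating the fundamental gap}\label{sec:gap}

The next inequality goes back to Payne, P\'olya, and Weinberger \cite{PPW}; see also
\cite{KS} and, for its use in hyperbolic space, \cite{BL}. We include the proof.

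\begin{lemma}\label{lem:gap}
If $f$ is a Lipschitz function on $\Omega$ which is odd under the reflection
$\theta\mapsto\pi-\theta$, then
\[
 (\lambda_2-\lambda_1)\int f^2u^2\,dA\le\int|\nabla f|^2u^2\,dA .
\]
\end{lemma}

\begin{proof}
The reflection is an isometry of $\Omega$, and $\lambda_1$ is simple, so $u$ is even.
Thus $fu\in H^1_0(\Omega)$ is orthogonal to $u$. The variational characterization of
$\lambda_2$ and the product rule give
\[
 \lambda_2\int f^2u^2\,dA\le\int|\nabla(fu)|^2\,dA
 =\int\langle\nabla u,\nabla(f^2u)\rangle\,dA+\int|\nabla f|^2u^2\,dA .
\]
The first integral on the right is $\lambda_1\int f^2u^2\,dA$, because
$-\Delta u=\lambda_1u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\alpha=\delta=\ve\le\frac1{10}$. By Lemma \ref{lem:mass},
$m\le2\sin^2(2\ve)\le8\ve^2$. Apply Lemma \ref{lem:gap} to $f=\cos\theta$. Since
$f^2=1-\sin^2\theta$ and $|\nabla f|^2=\sin^4\theta\le\sin^2\theta$, we get
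\[
 \lambda_2-\lambda_1\le\frac{m}{1-m}\le\frac{8\ve^2}{1-8\ve^2}<9\ve^2 .
\]
By Lemma \ref{lem:domain}, the domain is convex and $D\le\ve+2\log(2/\ve)$. As
$\ve\log(2/\ve)$ is increasing on $(0,\frac1{10}]$, we have
$\ve D\le\frac1{100}+\frac15\log20<\frac23$. Therefore
\[
 (\lambda_2-\lambda_1)D^2<9(\ve D)^2<4<3\pi^2 .\qedhere
\]
\end{proof}

The same estimates show that $(\lambda_2-\lambda_1)D^2\to0$ as $\ve\to0$. To obtain a
small gap with the diameter held fixed, we replace $\cos\theta$ by a function which is
constant near each end.

\begin{proof}[Proof of Theorem \ref{thm:any}]
Let $0<\ve<D$. The diameter of $\Omega_{\ve,\alpha}$ is continuous in $\alpha$, so by
Lemma \ref{lem:domain} it equals $D$ for some $\alpha=\alpha(\ve)$ with
$D-\ve\le2\log\cot\frac\alpha2\le D$. In particular, $\alpha$ has a limit in
$(0,\frac\pi2)$ as $\ve\to0$. Let
\[
 N=\Omega\cap\left\{|\cos\theta|<\tfrac12\cos\alpha\right\},\qquad \nu=\int_Nu^2\,dA .
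\]
The function $\sin^2\theta-\sin^2\alpha=\cos^2\alpha-\cos^2\theta$ is nonnegative on
$\Omega$ and at least $\frac34\cos^2\alpha$ on $N$. Following \cite[Section 5.1]{B2}, we
integrate it against $u^2\,dA$. Lemma \ref{lem:mass} with $\delta=\sqrt\ve$ then gives,
for small $\ve$,
\[
 \tfrac34\,\nu\cos^2\alpha\le m-\sin^2\alpha
 \le(1+\ve)\sin^2(\alpha+\sqrt\ve)-\sin^2\alpha ,
\]
so $\nu\to0$ as $\ve\to0$. Let $f$ be the function $2\cos\theta/\cos\alpha$, truncated
at the values $\pm1$. On $N$ we have $|\nabla f|\le2/\cos\alpha$, while $f^2=1$ and
$\nabla f=0$ almost everywhere outside $N$. By Lemma \ref{lem:gap},
\[
 \lambda_2-\lambda_1\le\frac{4\nu}{(1-\nu)\cos^2\alpha}\longrightarrow0
 \qquad\text{as }\ve\to0.\qedhere
\]
\end{proof}

\end{document}
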